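\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\ee}{\mathbf e}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{POINTS OF BOUNDED HEIGHT\\ ON SMOOTH TRILINEAR HYPERSURFACES\\ IN $\PP^{n_1}\times\PP^{n_2}\times\PP^{n_3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Manin's conjecture, with Peyre's constant and a power-saving error term, for every smooth hypersurface over $\QQ$ of tridegree $(1,1,1)$ and dimension at least $3$ in a product of three projective spaces. Mignot obtained the leading term for $(\PP^n)^3$ with $n\ge28$. The proof rests on the geometry of numbers, except for $(\PP^2)^3$. That case also requires a power-saving estimate for a singular cubic form in nine variables, which we obtain by Jutila's circle method.
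\end{abstract}

\tableofcontents

\section{Introduction}

Let $n_1,n_2,n_3\ge1$ satisfy $n_1+n_2+n_3\ge4$, and put $(a,b,c)=(n_1+1,n_2+1,n_3+1)$. Let $V\subset\PP^{n_1}\times\PP^{n_2}\times\PP^{n_3}$ be a smooth hypersurface with equation
\[
F(x,y,z)=\sum_{i,j,k}\alpha_{ijk}x_iy_jz_k=0,\qquad \alpha_{ijk}\in\ZZ .
\]
Fix arbitrary norms on $\RR^a,\RR^b,\RR^c$, all written $\|\cdot\|$. A rational point, represented by three primitive integer vectors, has anticanonical height
\[
H(x,y,z)=\|x\|^{n_1}\|y\|^{n_2}\|z\|^{n_3}.
\]
Define vectors of bilinear forms $B_i$ and matrices of linear forms $M_i$ by
\begin{gather*}
F=x\cdot B_1(y,z)=y\cdot B_2(x,z)=z\cdot B_3(x,y),\\
B_3=M_1(x)y,\qquad B_1=M_2(y)z,\qquad B_2=M_3(z)x.
\end{gather*}
Some subvarieties must be removed before counting. A rational zero of $B_3$ gives a copy of $\PP^{n_3}$ in $V$, with $\gg B^{1+1/n_3}$ points of height at most $B$. Fibres of small rank can also accumulate. We therefore work on the open set $U\subset V$ where none of the vectors $B_1,B_2,B_3$ is zero and
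\[
\rk M_1(x)\ge\min(3,b,c),\quad \rk M_2(y)\ge\min(3,a,c),\quad \rk M_3(z)\ge\min(3,a,b).
\]
Let $\mathcal N_U(B)$ count the points of $U(\QQ)$ with $H\le B$.

\begin{thm}\label{main}
There are $\delta>0$ and a polynomial $Q_V$ of degree $2$ such that
\[
\mathcal N_U(B)=B\,Q_V(\log B)+O(B^{1-\delta}).
\]
The leading coefficient of $Q_V$ is Peyre's constant $\alpha(V)\beta(V)\tau_H(V)$. Here $\beta(V)=1$ and, for $n_1\le n_2\le n_3$,
\[
2\alpha(V)=\begin{cases}
\frac1{n_1n_2n_3}&\text{if }n_1\ge2,\\[2pt]
\frac1{n_2n_3}-\frac1{(n_2+1)(n_3+1)}&\text{if }n_1=1<n_2,\\[2pt]
\frac1{n_3(n_3+1)}&\text{if }n_1=n_2=1.
\end{cases}
\]
\end{thm}

\begin{thm}\label{boxes}
Suppose that $n_1,n_2,n_3\ge2$. There is $\delta>0$ such that, for all $P_1,P_2,P_3\ge1$, the number of points of $U(\QQ)$ with $\|x\|\le P_1$, $\|y\|\le P_2$, $\|z\|\le P_3$ is
\[
\frac{\tau_H(V)}{n_1n_2n_3}P_1^{n_1}P_2^{n_2}P_3^{n_3}\bigl(1+O(\min(P_1,P_2,P_3)^{-\delta})\bigr).
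\]
If $n_1=n_2=n_3=2$ and the norms are the maximum norms, the number of zeros of $F$ in $\ZZ^9\cap[-P,P]^9$ is $(\zeta(2)^3\tau_H(V)+192)P^6+O(P^{6-\delta})$.
\end{thm}

The conjecture goes back to \cite{FMT} and the constant to \cite{Pe}. Mignot \cite{M1} proved the asymptotic formula, with error $O(B\log B)$, for $n_1=n_2=n_3\ge28$. He used Schindler's circle method for bihomogeneous forms \cite{S1,S2} and the hyperbola method of Blomer and Br\"udern \cite{BB}. His extra hypothesis on the loci $B_i=0$ follows from smoothness (Lemma \ref{geom}). He later treated hypersurfaces of large dimension in toric varieties \cite{M3}. Diagonal trilinear equations, which define singular varieties, are treated in \cite{BB,M2}. Some of our hypersurfaces have a dense orbit under their automorphism group; for recent results on the leading term for varieties of that kind, see \cite{TTT}. The only smooth trilinear hypersurfaces outside Theorem \ref{main} are the sextic del Pezzo surfaces in $(\PP^1)^3$. They are toric, and so fall under the work of Batyrev and Tschinkel \cite{BT}.

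We study a smoothed and normalised count $f(t)$ of the points whose three logarithmic heights are close to $t\in\RR^3$. The aim is to show that near every ray, some directional derivative of $f$ decays exponentially.

Section 2 gives an upper bound for $f$. One ingredient is Davenport's shrinking argument \cite[Chapter 12]{Da}, in the unsymmetric form introduced by Schindler \cite{S1}. Section 3 treats derivatives in the coordinate directions by counting in hyperplane lattices, as Mignot did for very unequal boxes. Section 4 treats the directions that come from a factor $\PP^1$. This leaves one ray, that of equal heights in $(\PP^2)^3$.

There $F$ is a cubic form in nine variables, the borderline case for the Kloosterman refinement even when the form is non-singular \cite{HB,Ho}. In Section 5 we show that the large values of a suitable exponential sum have little mass. This allows us to use Jutila's circle method \cite{Ju} with factorable moduli, an idea due to Munshi \cite{Mu}; see also \cite{BL}. Section 6 determines the behaviour of $f$ and continues the height zeta function. Section 7 identifies the constant and proves the theorems.

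Throughout, $|\cdot|$ is the maximum norm and $|\cdot|_2$ the Euclidean norm. For a non-zero integer vector or matrix $v$, we write $\cont(v)$ for the gcd of its entries and $\Ht(v)=|v|/\cont(v)$. We put $e(\theta)=\exp(2\pi i\theta)$. Implied constants may depend on $F$, the norms and $\eps$. Every statement may be applied after permuting the three blocks of variables.

\section{First step}

In this section we bound the number of points of $U$ in a box.

\subsection{Consequences of smoothness}

Let $V_3^*\subset\PP^{a-1}\times\PP^{b-1}$ be defined by $B_3=0$.

\begin{lemma}\label{geom}
For any smooth trilinear hypersurface with $a,b,c\ge2$, the following hold.
\begin{enumerate}
\item[(i)] The components of $B_3$ have independent differentials along $V_3^*$. So $V_3^*$ is empty or smooth of codimension $c$.
\item[(ii)] The linear map $z\mapsto M_3(z)$ has rank at least $\min(c,a+b-1)$.
\item[(iii)] For $r<b$, the affine cone $\{x:\rk M_1(x)\le r\}$ has codimension at least $\min(a,c-r)$.
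\item[(iv)] If $a=b=c=3$, then $\rk M_1(x)\ge2$ for all $x\ne0$, and $\det M_1(x)=0$ is a smooth plane cubic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A relation $z\cdot dB_3=0$ at $(x,y)\in V_3^*$, with $z\ne0$, makes $(x,y,z)$ a singular point of $V$.

(ii) If the rank is less than $c$, the components of $B_3$ are dependent, so $V_3^*$ is empty by (i). At least $a+b-1$ ample divisors are needed to cut out the empty set.

(iii) If the cone has dimension $D\ge1$, its preimage in $V_3^*$ has dimension at least $(D-1)+(b-r-1)$. By (i) this is at most $a+b-2-c$.

(iv) By (i) and adjunction, $V_3^*$ is a smooth connected curve of genus one. It contains no line, which gives the bound on the rank. It therefore projects bijectively onto the curve $\det M_1=0$. That curve has degree at most $3$ and geometric genus one, so it is a smooth cubic.
\end{proof}

In particular $U$ is non-empty. By Bertini's theorem and the Zariski density of $\mathrm{SL}_m(\ZZ)$ in $\mathrm{SL}_m$, we may choose the three integral bases so that the hypersurface stays smooth whenever some of the blocks are restricted to three of their coordinates.

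Let $M'$ be $M_1$ or one of its $3\times3$ submatrices. By (ii), the map $x\mapsto M'(x)$ has rank $r\ge\min(a,3)$. For $1\le L\ll X$ it follows that
\begin{equation}\label{average}
\sum_{\substack{|x|\le X,\ M'(x)\ne0\\ \Ht(M'(x))\le L}}\frac1{\Ht(M'(x))}\ll X^{a-2}L,
\end{equation}
where $x$ is required to be primitive if $a=2$. Indeed, if $a=2$ then $\Ht(M'(x))\asymp|x|$. If $a\ge3$, choose coordinates so that $M'$ depends only on the first $r$. Their primitive part $v$ satisfies $|v|\asymp\Ht(M'(x))$ and arises from $O(X^{a-r+1}/|v|)$ vectors $x$. The sum is thus $O(X^{a-r+1}L^{r-2})$.

\subsection{Lattices}

We use standard facts from the geometry of numbers \cite{Ca}. If $\Lambda$ has rank $r$ and successive minima $\lambda_1\le\dots\le\lambda_r$ for some norm, then its number of points of norm at most $R$ is
\begin{equation}\label{count}
\asymp_r\prod_{j=1}^r\max(1,R/\lambda_j).
\end{equation}
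For the maximum or Euclidean norm, $\prod\lambda_j\asymp\det\Lambda$, there is a basis with lengths $\asymp\lambda_j$, and the dual lattice has minima $\lambda_j^*\asymp1/\lambda_{r+1-j}$.

For $v\in\ZZ^c$ let $n_v(Z)$ count the $z\in\ZZ^c$ with $|z|\le Z$ and $v\cdot z=0$. If $v\ne0$, the lattice $v^\perp\cap\ZZ^c$ has determinant $|v|_2/\cont(v)$. Distinguishing whether or not its last minimum is at most $Z$, we get
\begin{equation}\label{slope}
n_v(Z)\ll \frac{Z^{c-1}}{\Ht(v)}+\Bigl(\frac ZT\Bigr)^{c-2}n_v(T)\qquad(0<T\le Z).
\end{equation}
For an integer $c\times b$ matrix $M$, put
\[
N_M(Y,Z)=\sum_{|y|\le Y}n_{My}(Z),\qquad \Sigma_M(Y)=\sum_{|y|\le Y,\ My\ne0}\frac1{\Ht(My)}.
\]
Let $N_M^*$ be the part of $N_M$ with $My\ne0$. All our estimates are uniform in $M$. If $M'$ is an $r\times r$ submatrix and $T\ge1$, then
\begin{equation}\label{restrict}
N_M(T,T)\ll T^{b+c-2r}N_{M'}(T,T).
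\end{equation}
To see this, fix $y$ and the $c-r$ other coordinates of $z$, and subtract one solution from all the others. Then do the same with $y$. Doubling a box costs only a constant, by \eqref{count}.

\begin{lemma}\label{lowrank}
Let $a,b,c\ge3$. The number of integer zeros of $F$ with $|x|,|y|,|z|\le T$ and $\rk M_1(x)\in\{1,2\}$ is $O(T^{a+b+c-7/2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{geom}(iv), the cone $\rk M_1\le1$ meets a three-dimensional coordinate subspace only at $0$. It therefore has dimension at most $a-3$, and rank one contributes $O(T^{a-3}T^{b+c-1})$.

For the same reason, each $3\times3$ minor of $M_1$ is an absolutely irreducible cubic form. By Pila's theorem \cite{Pi}, such a form has $O(T^{a-2+1/3+\eps})$ zeros with $|x|\le T$. A non-singular $2\times2$ matrix $M'$ matches the primitive parts $\pm y'$ and $\pm z'$ of its zeros bijectively, so
\[
N_{M'}(T,T)\ll T^2+\sum\frac{T^2}{|y'||z'|}\ll T^2\sum_{0<|y'|\le T}|y'|^{-2}\ll T^{2+\eps}.
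\]
Now apply \eqref{restrict} with $r=2$.
\end{proof}

Write $m_1\mid m_2\mid\cdots$ for the non-zero elementary divisors of $M$, and $D_j$ for the largest absolute value of a $j\times j$ minor.

\begin{lemma}\label{congr}
Let $\rk M\ge2$, $L\ge|M|$ and $1\le d\le Y$. Let $N(d)$ count the $y$ with $|y|\le Y$, $d\mid My$ and $|My|\le dL$. Then
\begin{gather}
N(d)\ll\frac{Y^{b-j}(dL)^j}{D_j}\prod_i\frac{\gcd(d,m_i)}d\qquad(j=1,2),\label{oned}\\
\sum_{d\le Y}N(d)\ll(LY)^\eps\,\frac{Y^{b-1}L}{\Ht(M)}.\label{alld}
\end{gather}
The bound \eqref{alld} also holds for the number of $|y|\le Y$ with $\Ht(My)\asymp L$.
\end{lemma}

\begin{proof}
Cover the region by disjoint cubes of side $d$. They lie in a set $|y|\ll Y$, $|My|\ll dL$, of volume $O(Y^{b-j}(dL)^j/D_j)$. In each cube, the proportion of solutions of the congruence is the displayed product. This proves \eqref{oned}. The product is at most $m_1\gcd(d,m_2)/d^2$, and $D_1/m_1=\Ht(M)$, so the case $j=1$ gives \eqref{alld}. For the last statement take $d=\cont(My)\ll Y$.
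\end{proof}

\subsection{Bilinear equations}

Let $M$ be a $3\times3$ matrix and let $\alpha$ be real. Put
\[
\nu_M(\alpha;Y,Z)=\#\{(y,k)\in\ZZ^6:\ |y|\le Y,\ |\alpha My-k|\le1/Z\}.
\]
For $v\in\ZZ^3$ we have
\begin{equation}\label{fejer}
Z^3\int_0^1\#\{k\in\ZZ^3:|\alpha v-k|\le1/Z\}\,d\alpha\asymp n_v(Z).
\end{equation}
Both inequalities follow from Poisson summation, using a non-negative majorant of the unit cube whose Fourier transform is supported in that cube. Consider the unimodular lattice
\[
\mathcal L_M=\mathcal L_M(\alpha,T)=\{(y/T,\ T(\alpha My-k)):y,k\in\ZZ^3\}.
\]
It has $\nu_M(\alpha;T/K,KT)$ points of norm at most $1/K$. Its dual consists of the vectors $(T(l-\alpha M^tz),z/T)$, and so is isometric to $\mathcal L_{M^t}$. By \eqref{count},
\begin{equation}\label{dual}
\nu_M(\alpha;T,T)\asymp\nu_{M^t}(\alpha;T,T).
\end{equation}

\begin{lemma}\label{ternary}
If $M$ is a non-singular $3\times3$ matrix and $m=\Ht(M)$, then
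\[
N_M(T,T)\ll(mT)^\eps(T^4/m+T^3)\qquad(T\ge1).
\]
\end{lemma}

\begin{proof}
We may assume that $\cont(M)=1$. We first show that
\begin{equation}\label{sigma3}
\Sigma_M(T)\ll(mT)^\eps(T^2/m+T).
\end{equation}
It suffices to treat primitive $y$, and then $d=\cont(My)$ divides $\det M$. Fix $d$ and a dyadic range $\Ht(My)\asymp L$. The vectors $y$ lie in a lattice of index at least $d$, and in a symmetric convex body of volume $O(T^2dL/m)$. If they span $\RR^3$, there are $O(T^2L/m)$ of them. Otherwise the $y$ lie in a plane, and so do the integer vectors $My/d$. Their number is then $\ll\min(T^2,L^2)\le TL$. This proves \eqref{sigma3}.

Let $T\ge K\ge1$. One of the lattices $\mathcal L_M$, $\mathcal L_{M^t}$ has fourth minimum $\gg1$. So \eqref{count} and \eqref{dual} give
\[
\nu_M(\alpha;T,T)\ll K^3\bigl(\nu_M(\alpha;T/K,KT)+\nu_{M^t}(\alpha;T/K,KT)\bigr).
\]
Integrating and using \eqref{fejer}, we find
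\[
N_M(T,T)\ll N_M(T/K,KT)+N_{M^t}(T/K,KT).
\]
Separate the term $y=0$ and apply \eqref{slope} and \eqref{sigma3}. With an absolute constant $C\ge1$, this gives
\[
N_M(T,T)\le CK^2N_M(T/K,T/K)+O_K\bigl((mT)^\eps(T^4/m+T^3)\bigr).
\]
Take $K=2C$. The claimed bound decreases by a factor at least $K^3$ when $T$ is replaced by $T/K$, and it is trivial for $T\le K$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{bilinear}
Let the $c\times b$ matrix $M$ have a non-singular $3\times3$ submatrix $M'$. For $|M|\le Y\le Z$,
\[
\Sigma_M(Y)\ll\frac{Y^{b-1+\eps}}{\Ht(M')},\qquad N_M^*(Y,Z)\ll\frac{Y^{b-1+\eps}Z^{c-1}}{\Ht(M')}.
\]
\end{lemma}

\begin{proof}
Put $X=|M|$, so that $\Ht(M')\le\Ht(M)\le X$. By \eqref{restrict} and Lemma \ref{ternary},
\[
N_M(X,X)\ll X^{b+c-2+\eps}/\Ht(M').
\]
Lemma \ref{congr} handles the terms of $\Sigma_M(Y)$ with $\Ht(My)\ge X$.

If $\Ht(My)<X$, all minima of $(My)^\perp\cap\ZZ^c$ are $O(X)$. Since $\ker M^t$ is a proper subspace of $(My)^\perp$, this lattice has $\gg X^{c-1}/\Ht(My)$ points with $|z|\ll X$ and $M^tz\ne0$. For each such $z$, the vector $y$ lies in a lattice of rank $b-1$. By \eqref{count}, these terms contribute
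$O(X^{1-c}(Y/X)^{b-1}N_M(X,X))$. This proves the first estimate.

The second follows, because \eqref{slope} and \eqref{count} give
\[
N_M^*(Y,Z)\ll Z^{c-1}\Sigma_M(Y)+(Z/X)^{c-2}(Y/X)^bN_M(X,X).\qedhere
\]
\end{proof}

\begin{prop}\label{upper}
For $X,Y,Z\ge1$, the number of points of $U(\QQ)$ with $|x|\le X$, $|y|\le Y$, $|z|\le Z$ is $O((XYZ)^\eps X^{a-1}Y^{b-1}Z^{c-1})$.
\end{prop}

\begin{proof}
We may restrict to dyadic ranges and assume that $X\le Y\le Z$. Fix $x$. If $b,c\ge3$, apply Lemma \ref{bilinear} to $M_1(x)$. If $c=2$, then $\pm z$ is determined by $y$, and $\Ht(M_1(x)y)=|z|\gg X$. So Lemma \ref{congr} applies. If $b=2$, apply it to the transpose. In each case, sum over $x$ by \eqref{average}.
\end{proof}

\section{Second step}

\subsection{Good directions}

Let $\psi$ be a smooth function supported in $[-2,2]^3$, and let $\|\psi\|_A$ be its $C^A$ norm. Put $\ell(x,y,z)=(\log\|x\|,\log\|y\|,\log\|z\|)$ and
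\[
W_\psi=\frac{\psi\circ\ell}{H},\qquad
f_\psi(t)=\sum_{\xi\in U(\QQ)}\frac{\psi(\ell(\xi)-t)}{H(\xi)}\quad(t\in\RR^3).
\]
The function $W_\psi$ is Lipschitz on $\RR^{a+b+c}$ and is supported where $|x|,|y|,|z|\asymp1$. We always write
\[
(X,Y,Z)=(e^{t_1},e^{t_2},e^{t_3}),\qquad \HH=X^{a-1}Y^{b-1}Z^{c-1}.
\]
Thus $\HH f_\psi(t)$ is the sum of $W_\psi(x/X,y/Y,z/Z)$ over $U(\QQ)$. It vanishes unless $X,Y,Z\gg1$. For $\ee\in\RR^3$ we have $\partial_\ee f_\psi=-f_{\partial_\ee\psi}$. The standard basis of $\RR^3$ is $\ee_1,\ee_2,\ee_3$.

Let $\tau\in[0,\infty)^3\setminus\{0\}$. We call $\ee$ \emph{good at $\tau$} if there are $A,\delta,\eta>0$ such that
\[
f_{\partial_\ee\psi}(t)\ll\|\psi\|_AP^{-\delta}\qquad\text{whenever }P\ge2\text{ and }|t-\tau\log P|\le\eta\log P.
\]
This condition on $\tau$ is open and invariant under scaling. If $\ee$ is good on the whole segment from $\tau$ to $\tau+\theta\ee$, then compactness and integration give
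\begin{equation}\label{transport}
f_\psi(t+\theta\ee\log P)-f_\psi(t)\ll\|\psi\|_AP^{-\delta}\qquad(|t-\tau\log P|\le\eta\log P)
\end{equation}
for suitable $A,\delta,\eta$.

When proving that a direction is good, we normalise $\|\psi\|_A=1$ and take $P$ large. We put $K=P^\kappa$, with $\kappa$ small in terms of $\tau$, and take $\eta$ small in terms of $\kappa$. The notation $u\lle v$ means $u\ll P^{O(\eta)}v$. It absorbs logarithms and divisor functions. A bound $\lle K^{-1/4}$ is therefore enough. By enlarging parameters, we may use \eqref{oned}, \eqref{alld} and Lemma \ref{bilinear} with $\lle$ in both the size hypotheses and the conclusions.

\begin{lemma}\label{riemann}
Let $\Lambda$ be a lattice spanning an $r$-dimensional Euclidean space $E$, with $\lambda_r\ll R/K$ and $K\ge1$. Let $w\ll1$ be compactly supported on $E$, with Lipschitz constant $O(1/R)$. Let $\Omega\subset E$ be the complement of a proper algebraic subset of bounded degree. Then
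\[
\sum_{\Lambda\cap\Omega}w=\frac1{\det\Lambda}\int_Ew+O\bigl(K^{-1}\#\{\xi\in\Lambda:\operatorname{dist}(\xi,\operatorname{supp}w)\ll R\}\bigr).
\]
Suppose also that $r\ge2$, $R\ge1$, $\Lambda=E\cap\ZZ^c$, and $|\xi|\asymp R$ on the support of $w$. Then the sum over the primitive points of $\Lambda\cap\Omega$ is
\[
\frac1{\zeta(r)\det\Lambda}\Bigl(\int_Ew+O(K^{-1/2}R^r\log2R)\Bigr).
\]
\end{lemma}

\begin{proof}
Take a reduced basis. On each fundamental cell, $w$ varies by $O(1/K)$. Partition $\Lambda$ into grids with $\lceil R/\lambda_j\rceil\gg K$ points in the $j$th direction. A non-zero polynomial of bounded degree vanishes on a proportion $O(1/K)$ of each grid. This proves the first formula, and allows us to drop $\Omega$ in the second.

Now use M\"obius inversion, and apply the first formula to $l\Lambda$ for $l\le K^{1/2}$. For $K^{1/2}<l\ll R$, \eqref{count} shows that $l\Lambda$ has $\ll(l^{-r}+(lK)^{-1})R^r/\det\Lambda$ non-zero points of size $O(R)$.
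\end{proof}

\subsection{The coordinate directions}

Call a pair of primitive vectors $(x,y)$ \emph{admissible} if $|x|\asymp X$, $|y|\asymp Y$, and the fibre of $U$ over it is non-empty. Put $\Lambda_{x,y}=B_3(x,y)^\perp\cap\ZZ^c$. Suppose that $c\ge3$ and $\lambda_{c-1}(\Lambda_{x,y})\ll Z/K$. By Lemma \ref{riemann} with a non-negative weight, the fibre has $\gg Z^{c-1}/\det\Lambda_{x,y}$ rational points with $|z|\ll Z$. So Proposition \ref{upper} gives
\begin{equation}\label{detsum}
\sum_{\substack{(x,y)\text{ admissible}\\ \lambda_{c-1}\ll Z/K}}\frac{Z^{c-1}}{\det\Lambda_{x,y}}\ll P^\eps\HH.
\end{equation}

\begin{prop}\label{e3}
Let $c\ge3$. Then $\ee_3$ is good at $\tau$ in each of these cases:
\begin{enumerate}
\item[(a)] $\tau_3>\tau_1+\tau_2$, or $\tau_3=\tau_1+\tau_2$ with $\tau_1,\tau_2>0$;
\item[(b)] $b\ge3$, $\tau_1\le\tau_2\le\tau_3$ and $\tau_1<\tau_3$;
\item[(c)] $a,b\ge3$, $c\ge4$ and $\tau=(1,1,1)$.
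\end{enumerate}
\end{prop}

\begin{proof}
In polar coordinates one sees that $z\mapsto W_{\partial_3\psi}(x,y,z)$ has integral zero on every hyperplane through $0$. By Lemma \ref{riemann} and \eqref{detsum}, the admissible pairs with $\lambda_{c-1}\le Z/K$ contribute $\lle K^{-1/2}$ to $f_{\partial_3\psi}(t)$. Call the other admissible pairs \emph{bad}. We show that their lattices contain in total $\lle\HH/K$ points with $|z|\ll Z$.

(a) We have $\prod\lambda_j\ll XY$ and $\lambda_1\ge1$, so there are no bad pairs if $\tau_3>\tau_1+\tau_2$. In the case of equality, a bad pair has $\lambda_{c-2}\lle K$. The kernel of $z\mapsto M_3(z)$ has dimension at most $c-3$, by Lemma \ref{geom}(ii). Hence $F(x,y,z')=0$ for some $|z'|\lle K$ with $M_3(z')\ne0$. There are $\lle K^cX^aY^b/\min(X,Y)$ such pairs, each with $O(KZ^{c-2})$ points. This suffices, since $X^aY^bZ^{c-2}\lle\HH$.

(b) and (c). Put $Z'=Z/K^2$, and first consider bad pairs with $\lambda_{c-2}\le Z'$. By \eqref{count}, the number of their lattice points of size $O(Z)$ is $O(K^{2c-3})$ times the number of size at most $Z'$. Since $\rk M_1(x)\ge3$, some lattice vector $z'$ of size at most $Z'$ has $B_2(x,z')\ne0$. For every $z$, either $z$ or $z+z'$ has the same property. So these pairs contribute $O(K^{2c-3}N')$, where $N'$ counts the zeros of $F$ with $(x,y)$ admissible, $|z|\le2Z'$ and $B_2(x,z)\ne0$. We claim that
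\[
N'\lle X^{a-1}Y^{b-1}Z'^{\,c-1}=K^{2-2c}\HH.
\]
In case (b), $X\lle\min(Y,Z')$. Apply Lemma \ref{bilinear} to $M_1(x)$ if $Y\le Z'$, and to its transpose otherwise. Then sum by \eqref{average}. In case (c), apply Lemma \ref{bilinear} to $M_3(z)$ when its rank is at least $3$, and sum over $z$. Lemma \ref{lowrank} handles the other $z$. This proves the claim.

The remaining bad pairs have $\lambda_{c-2}>Z'$. Each contributes
\[
\ll K^3\prod_{j\le c-3}\max(1,Z/\lambda_j)\ll K^3Z^{c-3}.
\]
The total is $O(K^3\HH XY/Z^2)$, which suffices in case (b). In case (c), the pairs with $\lambda_{c-3}>K^4$ gain a further factor $K^{-4}$, which is enough. The kernel of $z\mapsto M_3(z)$ now has dimension at most $c-4$. As in (a), the pairs with $\lambda_{c-3}\le K^4$ therefore number $\lle K^{4c}X^aY^b/P$, and they are negligible.
\end{proof}

\section{Third step}

We now turn to the factors $\PP^1$. We first show that the $2\times2$ minors of $M_1(x)$ are usually large and nearly coprime. Call a vector $x$ with $|x|\ll X$ \emph{$K$-typical} if $M_1(x)$ satisfies $D_2\ge X^2/K$ and $m_1m_2\le K$.

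\begin{lemma}\label{typical}
Let $c\ge3$ and $1\le K\le X$. Let $M'$ be $M_1$ or one of its $3\times3$ submatrices. The sum of $1/\Ht(M'(x))$ over the primitive $|x|\ll X$ which are not $K$-typical, and have $M'(x)\ne0$, is $O(X^{a-1+\eps}K^{-1/4})$.
\end{lemma}

\begin{proof}
By \eqref{average} we may assume that $\Ht(M'(x))>X/K^{1/4}$. It then suffices to show that $O(X^{a+\eps}K^{-1/2})$ vectors are not typical.

By Lemma \ref{geom}(iii), the $2\times2$ minors have no common factor. Choose two integral linear combinations $q_1,q_2$ of them which are coprime over $\QQ$. After a unimodular change of variables, both contain the monomial $x_0^2$. Fix the other coordinates. The inequality $q_1(x)\ll X^2/K$ leaves $O(XK^{-1/2})$ values of $x_0$.

It remains to count the $x$ with $d=\gcd(q_1(x),q_2(x))>K$. The resultant with respect to $x_0$ vanishes for $O(X^{a-1})$ vectors $x$. Otherwise $d$ is one of its $O(X^\eps)$ divisors. Completing the square turns $d\mid q_1(x)$ into a congruence $u^2\equiv u_0^2\pmod d$. Then $u\equiv\pm u_0$ modulo a divisor of $d$ which is at least $d^{1/2}$. This leaves $O(X^{1+\eps}K^{-1/2})$ values of $x_0$.
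\end{proof}

\begin{prop}\label{e13}
Let $a=2$. Then $\ee=\ee_1+\ee_3$ is good at $\tau$ in each of these cases:
\begin{enumerate}
\item[(a)] $c\ge3$ and $\tau_1>\tau_2$;
\item[(b)] $\tau=(1,0,1)$;
\item[(c)] $c\ge3$, $\tau_1=\tau_2>0$ and $\tau_3>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F=\det(x,Mz)$, where $M=M(y)$ is $M_2(y)$ up to the order and signs of its two rows. On $U$, the matrix $M$ has rank $2$ and $x=\pm Mz/\cont(Mz)$. Put $\Lambda_d=\{z\in\ZZ^c:d\mid Mz\}$ and $W=W_{\partial_\ee\psi}$. Then
\[
4\HH f_{\partial_\ee\psi}(t)=\sum_y\sum_{d\ll D}\ \sum_{z\in\Lambda_d\cap\Omega_y}
W\Bigl(\frac{Mz}{dX},\frac yY,\frac zZ\Bigr)\sum_{k\mid Mz/d}\mu(k)\sum_{l\mid z}\mu(l).
\]
Here $D=YZ/X\lle Z$. The vector $y$ is primitive with non-empty fibre in $U$, and $\Omega_y$ is the dense open cone of those $z$ which give a point of $U$.

We truncate to $k,l\le K$. Write $Mz/d=k_0x'$ and $z=l_0z'$ with $x',z'$ primitive. A term changes only if $\max(k_0,l_0)>K$, and then by $\lle1$. Given $(x',y,z')$ and $l_0$, there are $\lle1$ choices of $d$. By Proposition \ref{upper}, the terms with $k_0>K$ contribute
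\[
\lle\HH K^{-1}\sum_{l_0\ll Z}l_0^{1-c}\lle\HH/K.
\]
Since $l_0\mid dk_0$, we have $|x'|\ll X\min(1,D/l_0)$. So the terms with $l_0>K$ contribute
\[
\lle\HH\sum_{l_0>K}l_0^{1-c}\min(1,D/l_0)\lle\HH/K,
\]
because either $c\ge3$ or $D\lle1$.

Let $N(y,d)$ count the $z\in\Lambda_d$ with $|z|\ll Z$ and $|Mz|\ll dX$. By \eqref{alld} and \eqref{average},
\begin{equation}\label{Nyd}
\sum_dN(y,d)\lle\frac{XZ^{c-1}}{\Ht(M)},\qquad\sum_{y,d}N(y,d)\lle\HH.
\end{equation}
For fixed $y,d,k,l$, the vector $z$ runs over a lattice between $kl\Lambda_d$ and $\Lambda_d$. The weight has Lipschitz constant $O(1/R)$ in $z$, where $R=dX/Y\ll Z$. Its integral over $\RR^c$ is zero: on each ray we integrate $\partial_\ee\psi$ along a line with direction $\ee$.

Call $(y,d)$ \emph{regular} if $\lambda_c(\Lambda_d)\le R/K^5$. For a regular pair, Lemma \ref{riemann} bounds each sum over $z$ by $O(K^{-3}N(y,d))$. So the regular pairs contribute $\lle\HH/K$. As $\lambda_c(\Lambda_d)\le d$, all pairs are regular in cases (a) and (b).

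Consider case (c). By \eqref{Nyd} and Lemma \ref{typical}, the $y$ which are not $K$-typical contribute $\lle\HH K^{-1/4}$. For typical $y$, \eqref{oned} with $j=2$ gives $N(y,d)\lle K^2Z^{c-2}$.

If $(y,d)$ is not regular, the dual lattice $\ZZ^c+d^{-1}M^t\ZZ^2$ contains a vector $v/d$ with $v\in\ZZ^c$ and $0<|v|\lle K^5$. Then $d$ divides all $3\times3$ minors of the matrix obtained by adding the row $v$ to $M(y)$.

These minors are quadratic forms in $y$, and they do not all vanish identically. Otherwise the closed set $B_3(x,y)\wedge v=0$ would dominate $\PP^{b-1}$. One more bilinear equation cuts out $V_3^*$ on this set. So $V_3^*$ would be non-empty of dimension at least $b-2>b-c$, contrary to Lemma \ref{geom}(i).

Separating the $y$ at which a chosen non-zero minor vanishes, we find $\lle K^{5c}(Y^b+Y^{b-1}Z)$ pairs which are not regular. Those with $y$ typical contribute $\lle K^{5c+4}\HH(Z^{-1}+Y^{-1})$, which is negligible.
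\end{proof}

\section{Fourth step}

In this section $a=b=c=3$. We treat $\tau=(1,1,1)$ by means of the following estimate.

\begin{prop}\label{nine}
There is an absolute constant $A$ with the following property. Let $W$ be smooth, supported in $[-1,1]^9$, and zero on each of the subspaces $x=0$, $y=0$, $z=0$. Put $w=(z\cdot\nabla_z-y\cdot\nabla_y)W$. Then
\[
\sum_{\xi\in\ZZ^9,\ F(\xi)=0}w(\xi/P)\ll\|W\|_AP^{6-1/6000}.
\]
\end{prop}

For the proof, assume that $\|W\|_A=1$ and that $P$ is large. Put
\[
K=P^{1/5000},\qquad R=P^{1/30},\qquad Q=K^{16}P^{3/2},\qquad C=KQ/P.
\]
The sum to be estimated is $\int_0^1S(\alpha)\,d\alpha$, where
\[
S(\alpha)=\sum_{\xi\in\ZZ^9}w(\xi/P)e(\alpha F(\xi)).
\]

\subsection{Large values of the exponential sum}

\begin{lemma}\label{large}
We have $S(\alpha)\ll K^{14}P^6+G(\alpha)$, where $G\ge0$ and $\int_0^1G\ll P^{6+\eps}/K$.
\end{lemma}

\begin{proof}
Fix $x\ne0$ and put $M=M_1(x)$. Poisson summation in $z$ turns the sum over $y,z$ into $P^3\sum_{\mathcal L}\phi$, where $\mathcal L=\mathcal L_M(\alpha,P)$ and
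\[
\phi(y,v)=\int w(x/P,y,z)e(z\cdot v)\,dz.
\]
If $\phi_0$ is the same transform of $W$, then $\phi=-(3+y\cdot\nabla_y+v\cdot\nabla_v)\phi_0$. Hence $\phi$ has integral zero on every three-dimensional linear subspace of $\RR^6$. Also $\phi$ and its gradient are $O((1+|y|+|v|)^{-8})$.

Let $\nu=\nu_M(\alpha;P,P)$, and let $\lambda_j$ be the minima of $\mathcal L$. By \eqref{count}, we always have $\sum_{\mathcal L}|\phi|\ll\nu$.

Suppose that $\lambda_3\le1/K$ and $\lambda_4\ge K$. The vectors of length less than $K$ span a three-dimensional subspace. Comparison with the integral shows that this subspace contributes $O(\nu/K)$. The other vectors contribute $O(\nu/K)$ by the decay of $\phi$.

If $\lambda_3>1/K$, then \eqref{count} gives $\nu\ll K^4(K^5)^2\nu_M(\alpha;P/K^5,K^5P)$. If $\lambda_4<K$, the same holds with $M^t$, by duality and \eqref{dual}. In all cases, therefore,
\[
\sum_{\mathcal L}\phi\ll K^{14}+\frac\nu K+K^{14}(\nu_M^*+\nu_{M^t}^*),
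\]
where $\nu_M^*=\nu_M(\alpha;P/K^5,K^5P)-1$ counts the pairs with $y\ne0$. Let $G$ be $P^3$ times the sum of the last two terms over $0<|x|\le P$.

By Lemmas \ref{lowrank} and \ref{ternary} and by \eqref{average}, $F$ has $O(P^{6+\eps})$ zeros of size at most $P$. With \eqref{fejer}, this handles the term $\nu/K$. Again by \eqref{fejer}, the term $\nu_M^*$ contributes $O(K^{14}K^{-15}N')$ to $\int G$, where $N'$ counts the zeros with
\[
0<|x|\le P,\qquad0<|y|\le P/K^5,\qquad|z|\le K^5P.
\]
Now fix $y$. If $\det M_2(y)\ne0$, apply Lemma \ref{bilinear} to $M_2(y)^t$ and sum by \eqref{average}. Otherwise apply Lemma \ref{lowrank}. This gives $N'\ll P^{6+\eps}+(K^5P)^{11/2}\ll P^{6+\eps}$. The term $\nu_{M^t}^*$ is symmetric.
\end{proof}

\subsection{Complete sums}

For $u=(u_1,u_2,u_3)\in(\ZZ^3)^3$ define the real number
\[
S_q(u)=\sum_{j\in(\ZZ/q\ZZ)^*}\ \sum_{\xi\bmod q}e\Bigl(\frac{jF(\xi)+u\cdot\xi}q\Bigr).
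\]
By homogeneity it is multiplicative in $q$. Let $p$ be a prime so large that Lemma \ref{geom}(iv) holds modulo $p$, and put $s_p=p^{-5}S_p$. Trivially $|s_p|\le p^5$. Since $F$ has $O(p^8)$ zeros modulo $p$, orthogonality gives
\begin{equation}\label{moments}
p^{-9}\sum_{u\bmod p}s_p(u)\ll p^{-4},\qquad p^{-9}\sum_{u\bmod p}s_p(u)^2\ll1.
\end{equation}

\begin{lemma}\label{complete}
(i) We have $S_p(0)\ll p^7$. If exactly one $u_i$ is non-zero modulo $p$, then $S_p(u)=p^7+O(p^6)$.

(ii) Suppose that $p>2C^2$. Consider the $u$ with $|u|\le C$ and at least two non-zero $u_i$. Then $s_p(u)\ll p$ for all of them, and $s_p(u)\ll1$ with $O(C^5\log C)$ exceptions.
\end{lemma}

\begin{proof}
We work over $\FF_p$. There are $O(p^3)$ solutions of $B_3(x,y)=0$, which gives the bound for $S_p(0)$. By symmetry we may now assume that $u_3\ne0$. Let $\Gamma\subset\PP^2(\FF_p)^2$ be the set where $B_3(x,y)\in\FF_p^*u_3$. Sum first over $z$ and $j$, and then over the scalar multiples of $x$ and $y$. This gives
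\begin{equation}\label{Sp}
S_p(u)=p^3\sum_{(x,y)\in\Gamma}(p1_{u_1\cdot x=0}-1)(p1_{u_2\cdot y=0}-1).
\end{equation}
The fibre of $\Gamma\cup V_3^*$ over $y$ is the projectivised orthogonal complement of $M_2(y)u_3^\perp$. It is a point, unless $u_3^\perp$ contains a non-zero vector of $\ker M_2(y)$, in which case it is a line. The line $u_3^\perp$ meets the cubic $\det M_3=0$ in at most three points. So there are at most three such \emph{special} $y$.

It follows that $\#\Gamma=p^2+O(p)$, which proves (i). If $u_2\ne0$, at most three points of $V_3^*$ have $u_2\cdot y=0$. So $\Gamma$ has $O(p)$ points with $u_2\cdot y=0$, and it has $p+O(1)$ such points if $u_2^\perp$ contains no special $y$. The same holds with $x$ and $u_1$ in place of $y$ and $u_2$.

Suppose that $u_1=0$ and $u_2\ne0$. Then \eqref{Sp} is $O(p^6)$, and it is $O(p^5)$ unless $u_2^\perp$ contains a special $y$. For each $u_3$ this excludes $O(C^2)$ vectors $u_2$, as required.

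Suppose that all $u_i$ are non-zero. Then $s_p(u)=N+O(1)$, where $N\ll p$ counts the points of $\Gamma$ in $\PP(u_1^\perp)\times\PP(u_2^\perp)$. They are common zeros of two bilinear forms on $\PP^1\times\PP^1$. So $N\le2$, unless these forms are dependent or share a linear factor. In those cases, one of the planes $u_i^\perp$ contains a non-zero vector at which $F$ vanishes on the product of the other two planes.

By symmetry, it remains to count the $u$ with $F(u_1^\perp,u_2^\perp,z')=0$ for some non-zero $z'\in u_3^\perp$. The bilinear form $F(\cdot,\cdot,z')$ is then singular, so it has rank $2$. Given $u_3$, there are at most three choices for the point $z'$.

Let $x'$ and $y'$ span the two kernels of this form. If $x'\notin u_1^\perp$, the plane $u_2^\perp$ would lie in the kernel, which is impossible. So $x'\in u_1^\perp$, and likewise $y'\in u_2^\perp$. The lines $u_1^\perp/x'$ and $u_2^\perp/y'$ are orthogonal for a perfect pairing. Hence the points $[u_1],[u_2]\in\PP^2(\FF_p)$ lie on two fixed lines and determine each other.

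As $p>2C^2$, the primitive parts $v_1,v_2$ of $u_1,u_2$ determine each other up to sign. A line modulo $p$ contains $O(T^2)$ integer vectors of size at most $T\le C$. The number of pairs $(u_1,u_2)$ is therefore
\[
\ll\sum\frac{C^2}{|v_1||v_2|}\le C^2\sum(|v_1|^{-2}+|v_2|^{-2})\ll C^2\log C.\qedhere
\]
\end{proof}

\subsection{The circle method}

\begin{proof}[Proof of Proposition \ref{nine}]
Let $\mathcal Q$ be the set of products $q=pr$ of primes $p\in[R,2R]$ and $r\in[Q/R,2Q/R]$. Put $\Phi=\sum_{q\in\mathcal Q}\varphi(q)\gg Q^2P^{-\eps}$. Following Jutila, define on $\RR/\ZZ$
\[
I(\alpha)=\frac{P^3}{2\Phi}\sum_{q\in\mathcal Q}\ \sum_{j\in(\ZZ/q\ZZ)^*}1_{|\alpha-j/q|\le P^{-3}}.
\]
The fractions are $\gg Q^{-2}$ apart, so $I\ll P^\eps$. The mean of $I$ is $1$. A Ramanujan sum $c_q(n)$ has modulus at most $\gcd(q,n)$. So for $n\ne0$ the $n$th Fourier coefficient of $I$ is $O(Q\Phi^{-1}|n|^\eps\min(1,P^3/|n|))$. Parseval's formula gives Jutila's bound
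\[
\int_0^1|1-I|^2\ll P^{3+\eps}Q^{-2}=P^\eps K^{-32}.
\]
By Lemma \ref{large} we conclude that $\int_0^1S(1-I)\ll P^{6+\eps}/K$.

It remains to bound $\int SI$. Put $w_1=w\sin(2\pi F)/(2\pi F)$. Poisson summation gives
\begin{equation}\label{poisson}
\int_0^1SI=\frac1\Phi\sum_{q\in\mathcal Q}\Bigl(\frac Pq\Bigr)^9\sum_{u\in\ZZ^9}S_q(u)\widehat w_1(Pu/q).
\end{equation}

Consider first the vectors $u=(0,0,u_3)$. Since $q>P$ and $w_1(x,y,0)=0$, Poisson summation shows that $\sum_{u_3}\widehat w_1(0,0,Pu_3/q)=0$. By Lemma \ref{complete}(i), $S_q(u)=q^7(1+O(1/R))$ unless $p$ or $r$ divides $u_3$, and $S_q(u)\ll q^7$ in any case. So the sum over these $u$ is $O(Q^7(Q/P)^3/R)$. Their contribution to \eqref{poisson} is $O(P^6/R)$. The same holds for the other two blocks, and the repeated term $u=0$ is absorbed by this bound.

For the other $u$, we may discard the range $|u|>C$ if $A$ is large enough. What is left is
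\begin{equation}\label{left}
\frac{P^9}\Phi\sum_rr^{-4}\sum_us_r(u)T_r(u),\qquad T_r(u)=\sum_pp^{-4}s_p(u)\widehat w_1\Bigl(\frac{Pu}{pr}\Bigr),
\end{equation}
with $u$ as in Lemma \ref{complete}(ii). Trivially $T_r\ll R^2$.

Expand $\sum_{|u|\le C}|T_r(u)|^2$, now over all $u$, and cut the range into cubes of side $pp'$. By \eqref{moments}, the mean of $s_ps_{p'}$ on a complete cube is $O(1)$ if $p=p'$, and $O(R^{-8})$ otherwise. The smooth factors vary by $O(R^2K/C)$ on each cube. The incomplete cubes contain $O(R^2C^8)$ points. Hence
\[
\sum_{|u|\le C}|T_r(u)|^2\ll R^{-8}(RC^9+R^{14}KC^8)\ll R^{-7}C^9.
\]
Since $r>2C^2$, Lemma \ref{complete}(ii) and Cauchy's inequality give
\[
\sum_u|s_r(u)T_r(u)|\ll R^{-7/2}C^9+QRC^5\log C.
\]
So \eqref{left} is
\[
\ll P^{9+\eps}Q^{-5}C^9(R^{-1/2}+QR^4C^{-4})\ll P^{6+\eps}K^{73}R^{-1/2}\ll P^{6+\eps}/K.\qedhere
\]
\end{proof}

\begin{prop}\label{centre}
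If $a=b=c=3$, then $\ee_3$ is good at $(1,1,1)$.
\end{prop}

\begin{proof}
We return to the conventions of Section 3, with $K=P^\kappa$. We first show that $\ee=\ee_3-\ee_2$ is good. Define $\tilde f_\psi$ like $f_\psi$, but summing over all integer triples in the cone over $U$. Then
\[
8f_{\partial_\ee\psi}(t)=\sum_{l_1,l_2,l_3\ge1}\frac{\mu(l_1)\mu(l_2)\mu(l_3)}{(l_1l_2l_3)^2}\,\tilde f_{\partial_\ee\psi}\bigl((t_i-\log l_i)_i\bigr).
\]
Each value of $\tilde f$ here is $\lle1$, by Proposition \ref{upper}. So we may assume that all $l_i\le K$, at a cost $\lle1/K$.

At the same cost we replace each norm by a smooth positive function, homogeneous of degree one, which approximates it with relative error $O(1/K)$. Convolution over rotations gives such a function, with $j$th derivatives $O_j(K^j)$ on the unit sphere. Next we add the zeros with $x,y,z\ne0$ which lie outside $U$. One of their matrices $M_i$ has rank $2$, so by Lemma \ref{lowrank} this costs $\lle K^{O(1)}P^{-1/2}$.

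We have $W_{\partial_\ee\psi}=(z\cdot\nabla_z-y\cdot\nabla_y)W_\psi$, and this operator commutes with rescaling the three blocks. So Proposition \ref{nine} applies, with a weight of $C^A$ norm $\lle K^{O(1)}$. It bounds what remains by $\lle K^{O(1)}P^{-1/6000}$. For small $\kappa$, this shows that $\ee$ is good.

For small $\theta>0$, the direction $\ee$ is then good on the segment from $(1,1,1)$ to $(1,1-\theta,1+\theta)$. At its endpoint $\ee_3$ is good, by Proposition \ref{e3}(b) with $x$ and $y$ exchanged. Apply \eqref{transport} to $\partial_3\psi$.
\end{proof}

\section{Fifth step}

From now on $a\le b\le c$, so that $c\ge3$. Put
\[
\mathcal E=\begin{cases}
\{\ee_1,\ \ee_2,\ \ee_3\}&\text{if }a\ge3,\\
\{\ee_2,\ \ee_3,\ \ee_1+\ee_2,\ \ee_1+\ee_3\}&\text{if }a=2<b,\\
\{\ee_3,\ \ee_1+\ee_2,\ \ee_1+\ee_3,\ \ee_2+\ee_3\}&\text{if }a=b=2.
\end{cases}
\]
These vectors generate the cone
\[
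\mathcal C=\{t\in[0,\infty)^3:\ t_i\le t_j+t_k\text{ whenever }n_i=1,\ \{i,j,k\}=\{1,2,3\}\}.
\]

\begin{lemma}\label{decay}
Put $g_\psi=\bigl(\prod_{\ee\in\mathcal E}\partial_\ee\bigr)f_\psi$. There are $A,\delta>0$ such that $g_\psi(t)\ll\|\psi\|_Ae^{-\delta|t|}$ on $\RR^3$.
\end{lemma}

\begin{proof}
By compactness, it suffices to find at each $\tau$ a good direction in $\mathcal E$.

Let $a\ge3$. Off the ray through $(1,1,1)$, Proposition \ref{e3}(b) applies after a permutation. On that ray use Proposition \ref{e3}(c) or Proposition \ref{centre}.

Let $a=2<b$. Exchanging $y$ and $z$ if necessary, assume that $\tau_2\le\tau_3$. If $\tau_1>\tau_2$, use Proposition \ref{e13}(a). If $\tau_1=\tau_2=\tau_3$, use Proposition \ref{e13}(c). Otherwise use Proposition \ref{e3}(b).

Let $a=b=2$. If $\tau_1\ne\tau_2$, use Proposition \ref{e13}(a), exchanging $x$ and $y$ if necessary. If $\tau_1=\tau_2>0$ and $\tau_3>0$, use Proposition \ref{e13}(c). At $(0,0,1)$ use Proposition \ref{e3}(a). At $(1,1,0)$ use Proposition \ref{e13}(b) with $y$ and $z$ exchanged.
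\end{proof}

Next we evaluate $f_\psi$ on one ray. Let $\rho(d)$ be the proportion of the pairs $(x,y)$, each primitive modulo $d$, for which $d\mid B_3(x,y)$. Lemma \ref{geom}(i) and Hensel's lemma give $\rho(d)\ll d^{-c+\eps}$. Define
\begin{gather*}
\mathfrak S=\frac1{\zeta(a)\zeta(b)\zeta(c-1)}\sum_{d\ge1}\varphi(d)\rho(d),\\
\Theta(x,y)=\frac1{|B_3(x,y)|_2}\int_{B_3(x,y)^\perp}W_\psi(x,y,z)\,dz,\qquad J(\psi)=\iint\Theta\,dx\,dy.
\end{gather*}
The series converges absolutely. So does $J(\psi)$: it is the integral of $W_\psi$ against the Leray measure of $F=0$, and this cone is smooth on the support of $W_\psi$.

\begin{lemma}\label{ray}
For fixed $\psi$ and $\tau=(1,c+2,c+4)$, we have $f_\psi(T\tau)\to\frac18\mathfrak SJ(\psi)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Here $Y=X^{c+2}$ and $Z=X^2Y$, so all minima of $\Lambda_{x,y}$ are $O(Z/X)$. Use Lemma \ref{riemann}, \eqref{detsum} and $\cont(B_3)=\sum_{d\mid B_3}\varphi(d)$. We obtain
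\[
8f_\psi(T\tau)=\frac1{\zeta(c-1)X^aY^b}\sum_{(x,y)\text{ admissible}}\ \sum_{d\mid B_3(x,y)}\varphi(d)\,\Theta\Bigl(\frac xX,\frac yY\Bigr)+o(1).
\]
Let $K=X^\kappa$ with $\kappa$ small. Restrict to $d\le K$. Insert a Lipschitz cut-off which is $0$ for $|B_3|\le XY/K$ and $1$ for $|B_3|\ge2XY/K$. The rescaled weight is then bounded by $K^{O(1)}$, and so is its Lipschitz constant. The pairs with empty fibre lie on a proper subvariety. Counting primitive vectors in residue classes evaluates the truncated expression with error $O(K^{O(1)}X^{-1/2})$, and shows that it tends to $\mathfrak SJ(\psi)$.

The omitted terms are bounded by a constant times
\begin{equation}\label{tail}
\frac1{X^aY^b}\sum_{x,y}\ \sum_{\substack{d\mid B_3\\ d>K\text{ or }|B_3|\le2XY/K}}\frac{XYd}{|B_3|}.
\end{equation}
If $b=2$, then $V_3^*$ is empty. So $\cont(B_3)\ll1$ and $|B_3|\gg XY$, and \eqref{tail} vanishes for large $X$.

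Let $b\ge3$, so that $\rk M_1(x)\ge3$. The inner sum is $O(X^{1+\eps}Y/\Ht(B_3))$. By Lemmas \ref{bilinear} and \ref{typical}, the $x$ which are not $K^{1/3}$-typical contribute $O(X^\eps K^{-1/12})$. If $|B_3|/d\le X$, then for given $x$ the vector $y$ lies in one of $O(X^c)$ subspaces of codimension at least $2$. These terms contribute $O(X^{c+1+\eps}/Y)$.

For the rest, fix a typical $x$ and a dyadic range $|B_3|/d\asymp L$ with $L\gg X$. Then $dL\ll XY$, so $d\ll Y$. By \eqref{oned} with $j=2$, the sum over $y$, divided by $Y^b$, is
\[
\ll K^{2/3}\,\frac{dL}{XY}\,\frac{\gcd(d,m_3)}{d^2}.
\]
Summing over $L$ and $d$, subject to $d>K$ or $dL\ll XY/K$, gives $O(X^\eps K^{-1/3})$. So \eqref{tail} tends to $0$.
\end{proof}

\begin{prop}\label{limit}
The function $f_\psi$ is bounded. For almost every $\tau\in\RR^3$,
\[
\lim_{T\to\infty}f_\psi(T\tau)=\tfrac18\mathfrak SJ(\psi)\,1_{\mathcal C}(\tau).
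\]
If $a\ge3$, then $f_\psi(t)=\frac18\mathfrak SJ(\psi)+O(\|\psi\|_Ae^{-\delta\min t_i})$ for some $A,\delta>0$.
\end{prop}

\begin{proof}
If $a=2$, then $|x|\ll|y||z|$ on $U(\QQ)$, and similarly if $b=2$. So $f_\psi$ is supported within a bounded distance of $\mathcal C$. Integrating along each $\ee\in\mathcal E$ in turn gives $f_\psi=g_\psi*E$. Here $E$ is the density of the image of Lebesgue measure on $[0,\infty)^{\mathcal E}$ under $(u_\ee)\mapsto\sum u_\ee\ee$.

If $a\ge3$, then $E=1_{\mathcal C}$, and everything follows from Lemmas \ref{decay} and \ref{ray}.

Let $a=2$. Then $\mathcal E$ consists of generators of the four edges of a cone over a quadrilateral. Up to a constant factor, $E(t)$ is the length of the segment above $t$. So $E$ is Lipschitz on $\RR^3$, homogeneous of degree one, and positive in the interior of $\mathcal C$. It is linear on each of the four chambers cut out by the two diagonal planes. By Lemma \ref{decay},
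\[
f_\psi(t)=E(t)\int g_\psi+O(1).
\]
The ray of Lemma \ref{ray} lies in an open chamber. Hence $\int g_\psi=0$, and $f_\psi$ is bounded. For $\tau$ in an open chamber, dominated convergence now gives
\[
f_\psi(T\tau)=\int g_\psi(u)\bigl(E(T\tau-u)-E(T\tau)\bigr)du\longrightarrow-\nabla E(\tau)\cdot\int u\,g_\psi(u)\,du.
\]
This limit depends only on the chamber. By \eqref{transport}, two adjacent chambers have the same limit if some direction transverse to their common wall is good at a point of it.

If $b\ge3$, the walls are $t_1=t_2$ and $t_1=t_3$. They are crossed by $\ee_1+\ee_3$ and $\ee_1+\ee_2$ respectively, which are good there by Proposition \ref{e13}(c). If $b=2$, the walls are $t_1=t_2$ and $t_3=t_1+t_2$. The first is crossed as before, and the second by $\ee_3$, using Proposition \ref{e3}(a). So the four limits agree, and Lemma \ref{ray} gives their value.
\end{proof}

By Proposition \ref{upper}, the height zeta function
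\[
\mathcal Z(\sigma)=\sum_{\xi\in U(\QQ)}H(\xi)^{-1}e^{-\sigma\cdot\ell(\xi)}
\]
converges when all $\Re\sigma_i>0$. In that region,
\begin{equation}\label{laplace}
\int f_\psi(t)e^{-\sigma\cdot t}dt=\mathcal Z(\sigma)\int\psi(u)e^{\sigma\cdot u}du.
\end{equation}

\begin{prop}\label{zeta}
There is $\delta>0$ such that $\mathcal Z(\sigma)\prod_{\ee\in\mathcal E}(\ee\cdot\sigma)$ extends holomorphically to the region where all $\Re\sigma_i>-\delta$, with polynomial growth in vertical strips.
\end{prop}

\begin{proof}
Fix $\psi_0$ with integral $1$, and take $\psi(u)=\psi_0(u)e^{-\sigma\cdot u}$ in \eqref{laplace}. Integration by parts shows that the function in question equals $\int g_\psi(t)e^{-\sigma\cdot t}dt$. The integrand is entire in $\sigma$, and $\|\psi\|_A\ll(1+|\sigma|)^A$ in vertical strips. Now apply Lemma \ref{decay}, recalling that the $t_i$ are bounded below on the support of $g_\psi$.
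\end{proof}

\section{Conclusion and interpretation of the constants}

Let $\omega_L$ be the Leray form on the cone $F=0$, away from the subspaces $x=0$, $y=0$, $z=0$. At the finite places use the maximum norms. Let $H_v$ be the local height and $\omega_v$ the local measure on $V(\QQ_v)$ defined by Peyre \cite{Pe}.

In the chart $x_0y_0z_0\ne0$, let $\omega$ be the residue form of the affine equation of $V$. Then
\[
\omega_L=\pm x_0^{n_1-1}y_0^{n_2-1}z_0^{n_3-1}\,dx_0\,dy_0\,dz_0\wedge\omega,\qquad
\omega_v=\frac{|\omega|_v}{H_v(x/x_0,y/y_0,z/z_0)}.
\]
So for a function $G$ of the three norms,
\begin{equation}\label{leray}
\int\frac{G}{H_v}\,|\omega_L|_v=\omega_v(V(\QQ_v))\int_{(\QQ_v^*)^3}G(|\lambda_1|_v,|\lambda_2|_v,|\lambda_3|_v)\prod_{i=1}^3\frac{d\lambda_i}{|\lambda_i|_v}.
\end{equation}

\subsection{The integral $J$}

Take $v=\infty$ and $G=\psi\circ\log$ in \eqref{leray}. Each $\lambda_i$ has two possible signs, so
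\[
J(\psi)=8\,\omega_\infty(V(\RR))\int\psi.
\]

\subsection{The series $\mathfrak S$}

The function $\rho$ is multiplicative, so $\mathfrak S=\prod_p\sigma_p$, where
\begin{align*}
\sigma_p&=(1-p^{1-c})(1-p^{-a})(1-p^{-b})\sum_{k\ge0}\varphi(p^k)\rho(p^k)\\
&=(1-p^{1-c})\int_{|x|_p=|y|_p=1}\frac{dx\,dy}{|B_3(x,y)|_p}.
\end{align*}
This is the Leray measure of the set of zeros with $|x|_p=|y|_p=|z|_p=1$. By \eqref{leray},
\[
\sigma_p=(1-p^{-1})^3\omega_p(V(\QQ_p)).
\]

\subsection{Conclusion}

Since $\dim V\ge3$, the Lefschetz theorem shows that $\Pic(\overline V)$ is freely generated by the three hyperplane classes $h_i$. The Galois action is trivial, so $\beta(V)=1$ and the convergence factors are $(1-p^{-1})^3$. The variety $V$ is rational over $\QQ$, so it satisfies weak approximation. The two computations above therefore give
\begin{equation}\label{tamagawa}
\tfrac18\mathfrak SJ(\psi)=\tau_H(V)\int\psi,\qquad\tau_H(V)>0.
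\end{equation}

We check that $\mathcal C$ is the dual of the effective cone. Each $h_i$ is effective. If $n_1=1$, write $F=x_0F_0+x_1F_1$. Then $F_0/x_1=-F_1/x_0$ is a non-zero section of $h_2+h_3-h_1$ on $V$. The same applies if $n_2=1$. So the dual cone is contained in $\mathcal C$.

Conversely, each $\ee\in\mathcal E$ is the class of a curve through a general point. For $\ee_j$, take a line in a fibre of the projection which forgets the $j$th factor. For $\ee_i+\ee_j$ with $n_i=1$, fix the remaining block, move the $j$th along a general line, and solve for the $i$th. This gives the opposite inclusion.

The anticanonical class is $\sum n_ih_i$. With $n=(n_1,n_2,n_3)$, we get
\[
\alpha(V)=\frac12\int_{\mathcal C}e^{-n\cdot t}dt.
\]
Evaluating this integral gives the values stated in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
We have $\sum_{U(\QQ)}H^{-s}=\mathcal Z((s-1)n)$. By Proposition \ref{zeta}, this function continues to a half-plane $\Re s>1-2\delta$. Its only possible pole is $s=1$, and it is $O(|s|^A)$ in vertical strips away from that point.

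Put $\sigma=\theta n$ in \eqref{laplace}, rescale $t$, and let $\theta\to0^+$. Proposition \ref{limit}, \eqref{tamagawa} and dominated convergence give
\[
\theta^3\mathcal Z(\theta n)\longrightarrow\tau_H(V)\int_{\mathcal C}e^{-n\cdot t}dt=2\alpha(V)\tau_H(V).
\]
So the pole has order $3$. The residue of $\mathcal Z((s-1)n)B^s/s$ at $s=1$ is $BQ_V(\log B)$, where $Q_V$ has degree $2$ and leading coefficient $\alpha(V)\tau_H(V)$.

Bound the indicator function of $[0,1]$ above and below by smooth functions which agree with it outside $[1-\theta,1+\theta]$. Apply Mellin inversion, and move the contour to $\Re s=1-\delta$. This gives
\[
\mathcal N_U(B)=BQ_V(\log B)+O(\theta B\log^2B+\theta^{-A-2}B^{1-\delta}).
\]
Taking $\theta=B^{-\delta/(A+3)}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boxes}]
The number of points with $\ell(\xi)\in t+(-1,0]^3$ is $e^{n\cdot t}f_\chi(t)$, where $\chi(u)=e^{n\cdot u}1_{(-1,0]^3}(u)$. Bound $\chi$ above and below by functions smoothed at scale $\theta$. The last part of Proposition \ref{limit} and \eqref{tamagawa} give
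\[
f_\chi(t)=\tau_H(V)\int\chi+O(\theta+\theta^{-A}e^{-\delta\min t_i}).
\]
For a suitable $\theta$ the error is $O(e^{-\delta'\min t_i})$, with $0<\delta'<1$. Summing over $t_i=\log P_i-j_i$, for integers $j_i\ge0$, proves the first statement.

Now let all $n_i=2$. Summing over the contents and signs of $x,y,z$ shows that the cone over $U$ contributes $\zeta(2)^3\tau_H(V)P^6+O(P^{6-\delta})$ zeros. The three subspaces $x=0$, $y=0$, $z=0$ contribute $192P^6+O(P^5)$. By Lemma \ref{lowrank}, there are $O(P^{11/2})$ other zeros.
\end{proof}

\end{document}
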